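# Active Automata Learning with $\tilde O(kn^3+n^{3/2}m)$ Input Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^\#$ algorithm learns a Mealy machine with $n$ states and $k$ inputs using $O(kmn^2+nm\log m)$ input symbols, where $m$ bounds the length of counterexamples. We present a randomized polynomial-time learner that uses $O(kn^3+n^3\log^5 n+n^{3/2}m\log^3 n)$ symbols in expectation. The coefficient of $m$ is thus subquadratic in $n$ and independent of $k$ and $m$. The learner is always correct, needs no bound on $n$ or $m$, and receives at most $n-1$ counterexamples. For $k\ge\log^5 n$ and $m\le kn^{3/2}/\log^3 n$, its symbol complexity is optimal up to a constant factor among learners with this many counterexamples.

## 1 Introduction

In Angluin's model of active learning [1], a learner identifies a hidden automaton by running input words on it and by submitting hypotheses, which a teacher accepts or refutes with a counterexample. When the automaton is a real system, an experiment takes time proportional to its length. This motivates the *symbol complexity*: the total length of the words that the learner runs.

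Let $n$ be the number of states, $k$ the number of inputs, and $m\ge n$ a bound on the length of counterexamples. Vaandrager, Garhewal, Rot and Wißmann [13] prove that their algorithm $L^\#$ uses $O(kn^2+n\log m)$ output queries and
$$O(kmn^2+nm\log m)$$
symbols. This matches the algorithm of Rivest and Schapire [11], TTT [5] and ADT [3]. The term $kmn^2$ arises because suffixes of counterexamples serve to identify states, so every query may be long. It matters when counterexamples come from random testing or monitoring, where $m$ can be far larger than $n$.

This paper presents $L^\#_{\rm cut}$, which shortens counterexamples to expected length $O(n)$ before $L^\#$ sees them.

- Its expected symbol complexity is
$$O\big(kn^3+n^3\log^5 n+n^{3/2}m\log^3 n\big).$$
For long counterexamples this saves a factor of $k\sqrt n/\log^3 n$ over the bound of [13].
- It uses $L^\#$ as a black box. Hypotheses have at most $n$ states, at most $n-1$ counterexamples are needed, and the running time is polynomial.
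- The term $kn^3$ is necessary for $k\ge\max(3,\log n)$. Hence the bound is optimal for $k\ge\log^5 n$ and $m\le kn^{3/2}/\log^3 n$.

A counterexample can be shortened with about $n$ long queries by guessing loops in its run. Doing this for every state would cost $n^2m$ symbols. We therefore first try a search that takes about $\sqrt n$ long queries. Apart from a few exceptional outcomes, it either shortens the counterexample or proves that one of its prefixes reaches an undiscovered state. We guess loops in a long word only after $\sqrt n$ such states have been found, and the same loops then serve all of them.

*Related work.* The closest work is the $L^\lambda$ algorithm of Howar and Steffen [4], which keeps pieces of counterexamples out of its data structures. Its long queries occur during counterexample analysis, where a step of a binary search may test up to $n$ prefixes. By our count this gives $O(kn^3+n^2m\log m)$ symbols. We know of no earlier bound in which the coefficient of $m$ is $o(n^2)$, even for $k=2$. TTT replaces long suffixes by short ones, but uses the long ones in the meantime. Lower bounds on the number of queries are given in [2, 9], and [14] formalizes the analysis of query bounds.

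Several ingredients are borrowed. Binary search on counterexamples is due to [11]. Using their prefixes as states follows Kearns and Vazirani [7], and [6] combines the two ideas. Deleting loops is a known heuristic for shrinking failing tests [8]. Heavy paths are due to Sleator and Tarjan [12].

Section 2 fixes notation. Section 3 presents the algorithm and its complexity. All proofs are in Appendix A.

## 2 Mealy Machines and Apartness

All Mealy machines are deterministic and complete, and logarithms have base 2. For a machine $\mathcal A$, we write $\delta^{\mathcal A}(u)$ for the state reached by the word $u$. If $u$ is nonempty, $\mathcal A(u)$ denotes the *last* output produced on $u$.

The teacher holds a fixed minimal machine $\mathcal M$ with $n\ge2$ states. An *output query* returns the outputs of $\mathcal M$ on a word $u$ and costs $|u|$ symbols. An *equivalence query* for a hypothesis $\mathcal H$ is answered by "yes", or by a word of length at most $m$ on which the outputs of the two machines differ. The teacher may choose these words adaptively. We assume $m\ge n$.

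**Definition 2.1.** A *counterexample* is a nonempty word $w$ with $\mathcal M(w)\ne\mathcal H(w)$. Words $u,u'$ *agree* on a nonempty word $e$ if $\mathcal M(ue)=\mathcal M(u'e)$. Otherwise they are *apart* with *witness* $e$, written $e\vdash u\mathrel\# u'$.

One output query suffices to truncate the teacher's word to a counterexample in this sense. We use the following properties of strategic $L^\#$, which runs in polynomial time.

**Theorem 2.2 ([13], Section 3).**

1. Every hypothesis $\mathcal H$ submitted by strategic $L^\#$ is minimal. It comes with a prefix-closed set $S$ of pairwise apart words, the *basis*, containing exactly one word leading to each state of $\mathcal H$. After a counterexample, the basis of the next hypothesis strictly contains $S$.
2. If all counterexamples have length at most $L$, where $L\ge n$, then strategic $L^\#$ asks $O(kn^2+n\log L)$ output queries, of total length $O(kLn^2+nL\log L)$.

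We identify the states of $\mathcal H$ with the words of $S$, which have length less than $|S|$. For distinct $c,c'\in S$ one can compute in polynomial time a *separator* $f=\mathsf{sep}(c,c')$ with $1\le|f|<|S|$ and $\mathcal H(cf)\ne\mathcal H(c'f)$ [10].

## 3 Learning Algorithm

The learner runs strategic $L^\#$ and forwards its output queries to the teacher. Throughout, $\mathcal H$ and $S$ denote the hypothesis awaiting an answer and its basis. The operation $\mathrm{Feed}(y)$ gives $L^\#$ the counterexample $y$ and runs it until its next hypothesis.

The learner keeps an estimate $N$ of $n$, which starts at 2 and is only ever doubled. A period with a fixed value of $N$ is an *epoch*. If $m'$ is the length of the teacher's longest counterexample so far, put
$$\theta=\lceil\sqrt N\rceil,\qquad b=\lceil m'/N^2\rceil,\qquad \Lambda=C\,bN\log^2N,$$
where $C$ is a sufficiently large absolute constant.

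A counterexample $w$ of length $\ell$ is divided into at most $N^2$ nonempty *blocks* $\beta_1,\beta_2,\dots$ of length at most $b$. We write $x_j=\beta_1\cdots\beta_j$, and $h_j=\delta^{\mathcal H}(x_j)\in S$ for the current hypothesis.

A *test* is a separator, a block, or a word formed in Step 1 of Section 3.4 by prepending a block to an earlier test. Until Lemma 3.7 we assume that $|S|\le N$ and that all tests have length at most $\Lambda$. The main loop enforces the first assumption, and that lemma proves the second.

### 3.1 Ghosts

Fix a word $w$ of length $\ell>\max(20N,10\Lambda)$. A ghost is a prefix of $w$ known to reach a state that is missing from the basis.

**Definition 3.1.** A *ghost set* is a set $\Gamma$ of prefixes $x_i$ longer than $\ell/2$, together with a witness $\omega(g,u)\vdash g\mathrel\# u$ for all $g\in\Gamma$ and $u\in(S\cup\Gamma)\setminus\{g\}$. The two outputs are stored with each witness, and $\omega(g,g')=\omega(g',g)$ for ghosts $g,g'$.

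All witnesses are tests, except that each ghost $x_i$ may have one *exceptional* witness against a word of $S$. This witness has the form $\beta_{i+1}\cdots\beta_l f$ for a test $f$. We write $W_g$ for the set of non-exceptional witnesses of $g$.

There are two operations on ghost sets.

- **Update** treats the new words $c$ of $S$ one at a time. It queries $ce$ for all $g\in\Gamma$ and $e\in W_g$. A ghost $g$ that agrees with $c$ on all of $W_g$ is deleted. Every other ghost receives a witness $\omega(g,c)\in W_g$.
- **Conflict** picks $g\in\Gamma$, sets $c=\delta^{\mathcal H}(g)$ and $e=\omega(g,c)$, and returns one of $ge$ and $ce$ that is a counterexample.

**Lemma 3.2.** Update restores a ghost set and deletes at most one ghost per new basis word. If $\Gamma\neq\emptyset$, then Conflict returns a counterexample without any query. This counterexample either has length at most $0.9\ell$, or equals $x_le$ for a test $e$ and a prefix with $|x_l|>0.8\ell$.

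### 3.2 Main loop of the algorithm

Whenever no call of Process is active, the learner submits $\mathcal H$ to the teacher. It stops on "yes" and otherwise calls Process on the counterexample. This call has *depth* 0, and each recursive call increases the depth by one. The variables $\ell,p,\Gamma,\gamma$ and the memory of Cut are local to a call.

```
procedure Process(w)
    ℓ ← |w|
    if ℓ ≤ 20N:  Feed(w);          return          (short call)
    if ℓ ≤ 10Λ:  Process(Cut(w));  return          (medium call)
    p ← |S|;  Γ ← ∅;  γ ← 0                        (long call)
    while |S| < p + max(γ, 1):
        Update
        if γ = 0:  y ← w   else:  y ← Conflict
        if |y| ≤ 0.9ℓ:
            Process(y)
        else if γ < θ:
            Search(y)
            if it returned a counterexample y':  Process(y')
            if it added a ghost:  γ ← γ + 1
        else:
            Process(Cut(y))
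```

The counter $\gamma$ records how many ghosts the call has created. A long call returns only after the basis has grown by at least $\gamma$. The subroutines, defined below, have these guarantees:

1. Cut returns a counterexample of length at most $0.9\ell$.
2. Search returns such a counterexample, or adds a ghost, or replaces an exceptional witness by a non-exceptional one, or adds a word to a global *index*.

Cut makes random *draws*. A call of Process at depth $t$ is allowed
$$(t+10\log N)\cdot160N\log N$$
draws of its own. The epoch is abandoned as soon as a call needs more, or $|S|>N$. The learner then drops all active calls, clears the index and doubles $N$, but keeps the state of $L^\#$. If $\mathcal H$ has not changed since the teacher's last counterexample, it processes that counterexample again without a new equivalence query.

### 3.3 Indexing the basis

Singling out one basis word may take about $|S|$ tests. The index provides $O(\theta)$ tests that, together with one further witness, usually leave only $O(\theta)$ candidates.

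The index consists of a set $E$ of tests, the outputs $\mathcal M(ce)$ for $c\in S$ and $e\in E$, and a binary decision tree. An inner node asks whether the output on some $e\in E$ lies in a given set. The leaves partition $S$ into *cells*. Initially $E$ is empty and there is one cell.

New basis words are inserted one at a time at the start of Search. After every insertion of a basis word or a test, we apply the following rule until it no longer applies: *if a question about some $e\in E$ divides a cell into two parts of size at least $\theta$, split the cell by that question.*

A cell is *large* if it has at least $3\theta$ members. In a large cell, every $e\in E$ has a *dominant* output, given by all but fewer than $\theta$ members (Lemma 3.4).

**Definition 3.3.** A member $h$ of a large cell is *exposed* by $e\in E$ if $\mathcal M(he)$ is not the dominant output. For $h\in S$, the set $T(h)$ consists of the tests on the path to its cell, plus one test that exposes $h$ if there is one.

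A test $e$ is *novel* if, for some $h\in S$ and some output $o\ne\mathcal M(he)$, at least $3\theta$ words $c\in S$ agree with $h$ on $T(h)$ and have $\mathcal M(ce)=o$.

**Lemma 3.4.** Dominant outputs exist in large cells, and $|T(h)|\le\theta+1$. If only novel tests are added to $E$, then $O(N)$ tests are added during an epoch.

### 3.4 Counterexample search

Search receives a counterexample $x_le$, where $e$ is a test, and moves it to the left in *rounds*. When it receives $w$ itself, $e$ is the last block. We adopt one convention throughout.

> Whenever Search queries or looks up $\mathcal M(cu)$ for a basis word $c$, it compares the result with $\mathcal H(cu)$. If they differ, it returns the counterexample $cu$.

Every round except the first also has an *anchor* $c\in S\setminus\{h_l\}$, such that tests are known that witness $x_l\mathrel\# u$ for all $u\in S\setminus\{c\}$. The anchor defines the tree of its predecessors in $\mathcal H$:
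$$\mathcal P=\{(j,q)\mid 0\le j\le l,\ q\in S,\ \delta^{\mathcal H}(q\,\beta_{j+1}\cdots\beta_l)=c\}.$$
The root is $(l,c)$, and the parent of $(j,q)$ is $(j+1,\delta^{\mathcal H}(q\beta_{j+1}))$. The *heavy path* starts at the root and always moves to a child with a largest subtree. We write $(j,\pi_j)$ for its node at position $j$, if there is one. Since $c\ne h_l$, we have $\pi_j\ne h_j$.

To *probe* position $j$, we query $x_jf$ and $h_jf$ for the following tests $f$:

- all tests in $T(h_j)$;
- all non-exceptional witnesses $\omega(g,h_j)$ with $g\in\Gamma$;
- $\mathsf{sep}(\pi_j,h_j)$, if $\pi_j$ exists, in which case we also query $\pi_jf$.

The position is *positive* if one of the words $x_jf$ is a counterexample, and *negative* otherwise. A round proceeds as follows.

1. Regard position $0$ as negative, and position $l$ as positive with test $e$. By binary search, find a negative position $i$ such that $i+1$ is positive, say with test $f$. Put $e'=\beta_{i+1}f$, so that $x_ie'$ is a counterexample. If $|x_i|\le\ell/2$, return it.
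2. Query $ue'$ for all $u\in S\cup\Gamma$. If some ghost $g$ agrees with $x_i$ on $e'$ and $\omega(g,h_i)$ is exceptional, replace that witness by $e'$ and stop.
3. Let $V$ be the set of basis words that agree with $x_i$ on $T(h_i)\cup\{e'\}$. If $|V|\ge3\theta$, add $e'$ to the index and stop.
4. Remove $\pi_i$ from $V$ if it is present. While $V$ contains distinct words $u,u'$, query $\mathsf{sep}(u,u')$ after $u$, $u'$ and $x_i$, and remove each of $u,u'$ that disagrees with $x_i$.
5. If $V=\emptyset$, add $x_i$ to $\Gamma$ and stop. Otherwise $V=\{c'\}$. If this is the first round, or $(i,c')\in\mathcal P$, start a new round with counterexample $x_ie'$ and anchor $c'$.
6. Otherwise $\hat c=\delta^{\mathcal H}(c'\beta_{i+1}\cdots\beta_l)$ differs from $c$. Take the known test $\hat f\vdash x_l\mathrel\#\hat c$, put $z=\beta_{i+1}\cdots\beta_l\hat f$, and query $c'z$. Add $x_i$ to $\Gamma$ with exceptional witness $\omega(x_i,c')=z$, and stop.

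**Lemma 3.5.** Search ends after $O(\log N)$ rounds and meets the guarantee of Section 3.2. It adds only novel tests to the index and maintains a ghost set with $|W_g|=O(\theta)$. Each round asks $O(\theta\log N)$ queries of length at most $1.1\ell$ and $O(N)$ queries of length $O(\Lambda)$.

### 3.5 Cutting loops

Every word passed to Cut within $\mathrm{Process}(w)$ has length at most $1.1\ell$ and has $w[1..\lfloor\ell/2\rfloor]$ as a proper prefix. A loop of $\mathcal M$ in this common prefix can therefore be used for all of these words, however $\mathcal H$ changes.

A *claim* is an interval $(i,j]$ with $1\le i<j\le\ell/2$. It *covers* the positions $i+1,\dots,j$. It is *true* if $\delta^{\mathcal M}(w[1..i])=\delta^{\mathcal M}(w[1..j])$. Cut keeps a set of claims, initially empty, between its invocations within one call of Process. Any two of these claims are nested or disjoint. $\mathrm{Cut}(y)$ repeats the applicable step below until it returns.

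**Draw.** This step applies if fewer than $\ell/4$ positions are covered. Let $i_1<\dots<i_U$ be the uncovered positions in $\{1,\dots,\lfloor\ell/2\rfloor\}$. Choose $s\in\{1,\dots,U\}$ uniformly, and independently an integer $d\in[U/(8N),U]$ with probability proportional to $1/d$. If $s+d\le U$, add the claim $(i_s,i_{s+d}]$.

**Check.** This step applies otherwise, and concerns the $r$ maximal claims.

- Suppose some maximal claim $(i,j]$ has $\delta^{\mathcal H}(w[1..i])\ne\delta^{\mathcal H}(w[1..j])$. Let $f$ be the separator of these states, and query $w[1..i]f$ and $w[1..j]f$. If the outputs differ, delete the claim. Otherwise return one of the two words that is a counterexample.
- If there is no such claim, let $y_s$ be $y$ with the positions of the last $s$ maximal claims removed. If $\mathcal M(y_r)=\mathcal M(y)$, return $y_r$. Otherwise find by binary search an $s$ with $\mathcal M(y_{s-1})\ne\mathcal M(y_s)$, and delete the $s$-th maximal claim from the right.

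**Lemma 3.6.** Cut returns only counterexamples of length at most $0.9\ell$, and each Check asks $O(\log N)$ queries of length at most $1.1\ell$. If $N\ge n$, then for every integer $j\ge0$, a call of Process needs more than $160jN\log N$ draws with probability at most $2^{-j}$, conditioned on any history before the call.

### 3.6 Complexity

Calls at the same depth are never nested, so each new basis word is counted at most once per depth. This bounds the work in an epoch, whether or not the epoch is abandoned.

**Lemma 3.7.** In every epoch:

1. There are at most $N$ calls at each depth, and their counters $\gamma$ sum to at most $2N$.
2. Long calls have depth $O(\log N)$, and Search is invoked $O(N)$ times at each depth.
3. All tests have length at most $\Lambda$.

**Lemma 3.8.** The calls of Process in an epoch send $O(N^3\log^5N+N^{3/2}m\log^3N)$ symbols in $O(N^2\log^4m)$ output queries, not counting the queries of $L^\#$.

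**Theorem 3.9.** Without knowing $n$ or $m$, the algorithm $L^\#_{\rm cut}$ always learns $\mathcal M$, in time polynomial in $k$, $n$ and $m$. It receives at most $n-1$ counterexamples from the teacher. In expectation it sends
$$O\big(kn^3+n^3\log^5n+n^{3/2}m\log^3n\big)$$
input symbols, in $O(kn^2+n^2\log^4m)$ output queries.

The first term is necessary. The next proposition uses the familiar idea of hiding the targets of transitions, as in query lower bounds [2, 9], and forces every informative query to be long.

**Proposition 3.10.** Let $k\ge\max(3,\log n)$. Suppose a randomized learner identifies every machine with at most $n$ states using at most $n$ equivalence queries. Then, for some such machine and some teacher, it sends $\Omega(kn^3)$ symbols in expectation before receiving any counterexample longer than $n$.

For $k\ge\log^5n$ and $n\le m\le kn^{3/2}/\log^3n$, Theorem 3.9 gives $O(kn^3)$, which matches this lower bound.

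## 4 Conclusions and Future Work

Long counterexamples need not be paid for in every query. Shortening them, and charging the expensive cases to many new states at once, reduces the coefficient of $m$ in the symbol complexity from $kn^2+n\log m$ to $n^{3/2}\log^3n$. The price is randomization, an additive term $n^3\log^5 n$, and a polylogarithmic factor in the number of output queries. We have not implemented the algorithm.

The optimal bound for large $m$ remains open. The natural target is $\tilde O(kn^3+nm)$, since the teacher's counterexamples may themselves have total length about $nm$. We have neither reached this bound nor ruled it out. The factor $\sqrt n$ enters our analysis twice: the index balances its depth against the size of its cells, and the main loop balances the number of ghosts against the cost of finding loops. Lowering the exponent by this method requires improving both. It is also open whether a deterministic learner can achieve a subquadratic coefficient.

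## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 87–106, 1987.
2. J. L. Balcázar, J. Díaz, R. Gavaldà, O. Watanabe. Algorithms for learning finite automata from queries: a unified view. In *Advances in Algorithms, Languages, and Complexity*, 1997.
3. M. Frohme. Active automata learning with adaptive distinguishing sequences. arXiv:1902.01139, 2019.
4. F. Howar, B. Steffen. Active automata learning as black-box search and lazy partition refinement. LNCS 13560, 2022.
5. M. Isberner, F. Howar, B. Steffen. The TTT algorithm: a redundancy-free approach to active automata learning. RV 2014.
6. M. Isberner, B. Steffen. An abstract framework for counterexample analysis in active automata learning. ICGI 2014, PMLR 34, 79–93.
7. M. Kearns, U. Vazirani. *An Introduction to Computational Learning Theory*. MIT Press, 1994.
8. P. Koopman, P. Achten, R. Plasmeijer. Model-based shrinking for state-based testing. TFP 2013.
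9. L. Kruger, B. Garhewal, F. Vaandrager. Lower bounds for active automata learning. ICGI 2023, PMLR 217, 157–180.
10. E. F. Moore. Gedanken-experiments on sequential machines. In *Automata Studies*, 1956.
11. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Inf. Comput.* 103, 299–347, 1993.
12. D. Sleator, R. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 362–391, 1983.
13. F. Vaandrager, B. Garhewal, J. Rot, T. Wißmann. A new approach for active automata learning based on apartness. TACAS 2022. arXiv:2107.05419.
14. T. Wißmann. Formalized run-time analysis of active learning – coalgebraically in Agda. arXiv:2602.16427, 2026.

## A Omitted Proofs

### Proof of Lemma 3.2

For distinct ghosts $g,g'$, the witness $\omega(g,g')$ belongs to both $W_g$ and $W_{g'}$, and the two ghosts have different outputs on it. A new word $c$ therefore deletes at most one ghost. Every remaining ghost receives a test as its witness against $c$.

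In Conflict we have $\mathcal H(ge)=\mathcal H(ce)$ and $\mathcal M(ge)\ne\mathcal M(ce)$. So one of the two words is a counterexample, and the stored outputs tell which. Since ghosts are longer than $\ell/2$,
$$|ce|\le N+\ell/2+\Lambda\le0.65\ell.$$
Whether or not $e$ is exceptional, $ge$ equals $x_lf$ for some $l$ and some test $f$. If $|ge|>0.9\ell$, then $|x_l|>0.9\ell-\Lambda\ge0.8\ell$. ∎

### Proof of Lemma 3.4

After the first split every cell has at least $\theta$ members, and $|S|\le N\le\theta^2$. Hence the tree has at most $\theta$ leaves and at most $2\theta$ nodes. This bounds $|T(h)|$.

Consider a large cell and a test $e\in E$. Suppose every output is given by fewer than $\theta$ members. Collect outputs until they account for at least $\theta$ members. They then account for fewer than $2\theta$, so the cell can be split, a contradiction. Thus some output is given by at least $\theta$ members. As the cell cannot be split, fewer than $\theta$ members give any other output.

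Let $\Phi$ be the number of unexposed members of large cells. We bound its increase under an insertion and the splits that follow. Each resulting large cell $K'$ is contained in an old cell $K$ together with at most one new word.

- Suppose $K$ was large. For each old test, at least $|K'|-\theta\ge2\theta$ members of $K'$ give the old dominant output, so that output is still dominant. Exposed members therefore stay exposed, and only the new word can increase $\Phi$.
- Suppose $K$ was not large. Then $K'$ is the same leaf and has just reached exactly $3\theta$ members. This happens at most once per node of the tree.

The total increase of $\Phi$ is thus at most $N+6\theta^2=O(N)$.

Now add a novel test $e$, with $h$ and $o$ as in Definition 3.3. The $3\theta$ words that agree with $h$ on $T(h)$ lie in the cell of $h$, so this cell is large. Moreover $h$ is not exposed, since otherwise fewer than $\theta$ members would agree with it on $T(h)$.

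If the insertion causes a split, we charge it to that split; there are at most $\theta$ splits. Otherwise $o$ is the dominant output of $e$ in the cell, so $h$ becomes exposed and $\Phi$ decreases. Hence there are $O(N)$ insertions. ∎

### Proof of Lemma 3.5

A returned counterexample has one of three forms: a basis word followed by a test, the word $x_ie'$ with $|x_i|\le\ell/2$, or the word $c'z$ with $|x_i|>\ell/2$. Each has length at most $N+\ell/2+\Lambda\le0.65\ell$.

Suppose no counterexample is returned. Then $\mathcal H$ is correct on every word to which the convention was applied. Also $i>0$ in each round, so position $i$ was actually probed. It follows that $x_i$ agrees with $h_i$ on all tests of that probe, whereas $e'\vdash x_i\mathrel\# h_i$.

*Step 2.* A ghost $g$ that agrees with $x_i$ on $e'$ satisfies $e'\vdash g\mathrel\# h_i$, so the replacement is valid. If no replacement occurs, a test witnesses $x_i\mathrel\# g$ for every ghost $g$. This test is $\omega(g,h_i)$ if that witness is non-exceptional, and $e'$ otherwise.

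*Step 3.* The members of $V$ agree with $h_i$ on $T(h_i)$ and give the output $\mathcal M(x_ie')\ne\mathcal M(h_ie')$ on $e'$. So $e'$ is novel if $|V|\ge3\theta$. Note also that $h_i\notin V$.

*Step 4.* The probe shows $\mathsf{sep}(\pi_i,h_i)\vdash x_i\mathrel\#\pi_i$ whenever $\pi_i$ exists. Each iteration removes at least one word, because $u$ and $u'$ disagree on their separator. Afterwards, a test witnesses $x_i\mathrel\# u$ for every $u\in S\setminus V$. Thus Step 5 creates a valid ghost or a valid anchor.

*Step 6.* We have
$$\mathcal M(c'z)=\mathcal H(c'z)=\mathcal H(\hat c\hat f)=\mathcal M(\hat c\hat f)\ne\mathcal M(x_l\hat f)=\mathcal M(x_iz),$$
so $z$ is the one missing witness.

*Number of rounds.* If a round with an anchor is followed by another round, then $(i,c')$ is a node of $\mathcal P$ off the heavy path. The next tree is the subtree at this node. It lies within the subtree of a child that the heavy path did not choose, so it has at most $|\mathcal P|/2$ nodes. Since $|\mathcal P|\le N(N^2+1)$, there are $O(\log N)$ rounds.

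*Sizes and queries.* Search is invoked only when $|\Gamma|\le\gamma<\theta$. A new ghost therefore has $O(\theta)$ distinct witnesses. Later it acquires at most $\theta$ witnesses against new ghosts and one replacement, while Update only reuses words of $W_g$. Hence $|W_g|=O(\theta)$.

A round makes $O(\log N)$ probes of $O(\theta)$ queries each. It asks at most $N$ queries on basis words in Step 2, and $O(\theta)$ further queries. The stated lengths follow from $N\le\Lambda\le\ell/10$. ∎

### Proof of Lemma 3.6

The endpoints of a new claim are uncovered, so every older claim lies inside it or is disjoint from it. Hence the maximal claims are disjoint. At a draw,
$$U>\lfloor\ell/2\rfloor-\ell/4\ge\ell/5>4N.$$
Every claim therefore covers at least $\ell/(40N)$ positions. Thus $r\le20N$, and a Check asks $O(\log N)$ queries, none longer than $1.1\ell$.

In the first case of Check, different outputs show that the claim is false. If the outputs are equal, one of the two words is a counterexample, because $\mathcal H$ distinguishes them. Its length is at most $\ell/2+N\le0.9\ell$.

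In the second case, $y_{s-1}=w[1..j]v$ and $y_s=w[1..i]v$, where $(i,j]$ is the $s$-th maximal claim from the right and $v$ is nonempty. Hence $\mathcal H(y_r)=\mathcal H(y)$. If also $\mathcal M(y_r)=\mathcal M(y)$, then $y_r$ is a counterexample of length at most $1.1\ell-\ell/4\le0.9\ell$. If $\mathcal M(y_{s-1})\ne\mathcal M(y_s)$, the claim $(i,j]$ is false. In particular, true claims are never deleted.

Now let $N\ge n$, and let $Z$ be the number of positions covered by true claims. Then $Z$ never decreases, and $Z\le\ell/2$.

Consider a draw, conditioned on the whole past. The prefixes ending at the $U$ uncovered positions reach at most $N$ states of $\mathcal M$. By convexity, at least $U(U/N-1)/2\ge U^2/(4N)$ pairs $s<s'$ give a true claim $(i_s,i_{s'}]$. At most $U^2/(8N)$ pairs have $s'-s<U/(8N)$. So at least $U^2/(8N)$ true claims can be drawn.

The sum of $1/d$ over the permitted gaps is at most $1+\ln(8N)\le4\log N$. A given pair with gap $d$ is thus drawn with probability at least $1/(4dU\log N)$. If it is true, it increases $Z$ by at least $d$. The expected increase of $Z$ is therefore at least
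$$\frac{U^2}{8N}\cdot\frac1{4U\log N}\ge\frac{\ell}{160N\log N}.$$

Summing these conditional expectations shows that, from any point on, the expected number of further draws is at most $80N\log N$. By Markov's inequality, each further batch of $160N\log N$ draws is completed with conditional probability at most $1/2$. The tail bound follows. ∎

### Proof of Lemma 3.7

Consider the epoch up to the first moment, if any, at which a test longer than $\Lambda$ is formed. The preceding lemmas apply up to that moment.

The loop of a long call is well defined. If $\gamma=0$, the loop condition says that $\mathcal H$ is unchanged, so $w$ is still a counterexample. If $\gamma>0$, Lemma 3.2 gives $|\Gamma|\ge\gamma-(|S|-p)>0$ after Update.

Every completed call enlarges $S$, and a completed long call enlarges it by at least $\gamma$. Calls at one depth do not overlap in time, and at most one of them is unfinished. Since $1\le|S|\le N$ and $\gamma\le\theta\le N$, item 1 follows.

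Each recursive call shortens the word by a factor of at least $0.9$, so a call at depth $t$ has $\ell\le0.9^tm'$. A long call has $\ell>10\Lambda\ge m'/N^2$, and hence $t=O(\log N)$.

At one depth, at most $N$ invocations of Search return a counterexample, since each leads to a recursive call. At most $2N$ add a ghost. At most $2N$ replace an exceptional witness, because each ghost has at most one. By Lemma 3.4, $O(N)$ extend the index. This proves item 2.

By item 2 and Lemma 3.5, there are $O(N\log^2N)$ rounds in total, with a constant independent of $C$. Separators and blocks have length at most $\max(N,b)$. Each round forms one new test by prepending a block, and $b$ never decreases during the epoch. All tests therefore have length $O(bN\log^2N)$. For sufficiently large $C$ this is at most $\Lambda$, so the moment considered above never occurs. ∎

### Proof of Lemma 3.8

An epoch with $N\ge m$ has only short calls and is never abandoned, so $N<2m$ always holds. We count four kinds of queries.

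*Long queries of Search.* At depth $t$ there are $O(N\log N)$ rounds. Each asks $O(\theta\log N)$ queries of length $O(0.9^tm)$. Summing over $t$ gives $O(N^{3/2}m\log^2N)$ symbols.

*Queries of length $O(\Lambda)$.* Search asks $O(N)$ such queries in each of its $O(N\log^2N)$ rounds. Update asks $O(\theta^2)$ for each of at most $N$ basis words at each of $O(\log N)$ depths. The index needs $O(N^2)$. Together these cost $O(N^2\Lambda\log^2N)$ symbols.

*Cut in long calls.* Every Check either deletes a drawn claim or returns a counterexample, and the latter happens at most $N$ times in a call. By the limit on draws, Cut asks
$$O\big((t+\log N)\,N\log^2N\big)\tag{1}$$
queries within one call at depth $t$. A long call uses Cut only if $\gamma\ge\theta$. By Lemma 3.7, there are $O(\sqrt N)$ such calls at each depth, and $t=O(\log N)$. Summing over $t$ gives $O(N^{3/2}m\log^3N)$ symbols.

*Cut in medium calls.* Medium calls form chains of nested calls, each ending in a Feed or in the abandonment of the epoch. There are at most $N$ chains. A chain starts at depth $O(\log N)$, and its $s$-th call, counted from zero, has $\ell\le10\Lambda\cdot0.9^s$. By (1), a chain costs $O(N\Lambda\log^3N)$ symbols.

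Since $\Lambda=O((N+m/N)\log^2N)$, the second and fourth kinds together cost
$$O(N^2\Lambda\log^3N)=O\big((N^3+Nm)\log^5N\big).$$
As $N\log^5N=O(N^{3/2})$, the symbol bound follows.

The first three kinds comprise $O(N^2\log^2N)$ queries. A chain has $O(\log m)$ calls, all of depth $O(\log m)$. By (1), the fourth kind comprises $O(N^2\log^4m)$ queries. ∎

### Proof of Theorem 3.9

Since $N<2m$, there are $O(\log m)$ epochs. By Lemma 3.7 and the limit on draws, each has polynomially many steps, and each step takes polynomial time. So the algorithm terminates in polynomial time, and it stops only when the teacher accepts. The basis grows between consecutive equivalence queries and has at most $n$ words. Hence the teacher returns at most $n-1$ counterexamples. Truncating them costs at most $nm$ symbols.

Consider an epoch with $N\ge n$. It can be abandoned only because a call exceeds its limit on draws. By Lemmas 3.6 and 3.7, this has conditional probability at most
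$$\sum_{t\ge0}N\cdot2^{-t}N^{-10}=2N^{-9}\le2^{-8}.$$
Let $N_0<2n$ be the least power of two that is at least $n$. Then the epoch with $N=2^jN_0$ is reached with probability at most $2^{-8j}$.

The final value of $N$ is at least $n$, and all words fed to $L^\#$ have length at most $20N$. By Theorem 2.2, $L^\#$ sends $O(kN^3)$ symbols in $O(kN^2)$ queries. We charge these to the last epoch. With Lemma 3.8, an epoch then costs $O(B(N))$ symbols, where
$$B(N)=kN^3+N^3\log^5N+N^{3/2}m\log^3N.$$

The epochs before $N_0$ cost $O(B(n))$ in total, by a geometric sum. The expected cost of the others is
$$O\Big(\sum_{j\ge0}2^{-8j}\,2^{3j}(1+j)^5\,B(n)\Big)=O(B(n)).$$
The same summation gives the bound on output queries. ∎

### Proof of Proposition 3.10

We may assume that $n$ is large. Put $q=\lfloor(n-1)/3\rfloor$ and $P=(k-2)q$, so that $P\ge kn/15$. Fix two inputs $\mathtt a,\mathtt b$, and let $\mathtt c$ range over the other $k-2$ inputs.

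Let $\varphi$ be any of the $q^P$ maps that assign to each pair $(i,\mathtt c)$, with $1\le i\le q$, a value in $\{1,\dots,q\}$. The machine $\mathcal M_\varphi$ has states $u_1,\dots,u_q$, states $v_1,\dots,v_{2q}$ and a sink. Its initial state is $u_1$, and its transitions are
$$u_i\xrightarrow{\mathtt a}u_{i+1}\ \ (i<q),\qquad v_j\xrightarrow{\mathtt a}v_{j+1}\ \ (j<2q),\qquad u_i\xrightarrow{\mathtt c}v_{\varphi(i,\mathtt c)}.$$
All other transitions lead to the sink. Input $\mathtt b$ at $v_{2q}$ has output 1, and all other outputs are 0.

Call the $Pq$ words $\mathtt a^{i-1}\mathtt c\,\mathtt a^{2q-j}\mathtt b$, for $1\le i,j\le q$, *keys*. A key has length between $q$ and $n$. It is *positive*, meaning that its last output is 1, exactly when $\varphi(i,\mathtt c)=j$. Any word begins with at most one key, and produces only zeros unless that key is positive.

The teacher returns the first key that is a counterexample, as long as there is one. Stop the game at the first hypothesis that is correct on all keys. This hypothesis determines $\varphi$.

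Fix the learner's random choices. Call an output query *fresh* if it begins with a key with which no earlier output query began. Let $Q=\lfloor2^{-48}Pq\rfloor$, which is at least $P$ for large $n$. A game with at most $Q$ fresh queries is determined by two pieces of data:

- which fresh queries were positive, of which there are at most $P$;
- the replies to at most $n$ equivalence queries, each with at most $kn^2$ possibilities.

Since $k\ge\log n$, we have $(kn^2)^n\le2^{3kn}\le2^{45P}$. The number of maps $\varphi$ that lead to such a game is therefore at most
$$(kn^2)^n\sum_{s\le P}\binom Qs\le2^{45P}\Big(\frac{3Q}P\Big)^P\le\Big(\frac{3q}8\Big)^P\le\frac{q^P}2.$$

So for uniformly random $\varphi$, the learner asks more than $Q$ fresh queries with probability at least $1/2$. Averaging over its random choices, some fixed $\varphi$ has expected cost at least $Qq/2=\Omega(kn^3)$. ∎
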